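\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Nowhere-zero 6-flows in signed graphs with few disjoint negative cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchet conjectured in 1983 that every flow-admissible signed graph has a nowhere-zero 6-flow. We prove this for signed graphs with no three disjoint negative cycles, and for 3-edge-connected signed graphs with no six. Both results follow from a bound, valid for every flow-admissible signed graph, on the number of negative loops that must be added to create a nowhere-zero 6-flow. We also show that every flow-admissible 3-edge-connected signed graph has a nowhere-zero 8-flow that exceeds 5 in absolute value on at most one twelfth of the edges. We do not settle the conjecture, nor its 3-edge-connected case.
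\end{abstract}

\section{Introduction}

Tutte \cite{Tut} showed that colouring the faces of a plane graph is equivalent to finding a nowhere-zero flow, and he proposed the following for all graphs.

\begin{conjecture}[Tutte]
Every bridgeless graph has a nowhere-zero 5-flow.
\end{conjecture}

Seymour \cite{Sey} proved the statement with 6 in place of 5. On a non-orientable surface the same duality leads to flows on signed graphs, where the central problem is due to Bouchet \cite{Bou}.

\begin{conjecture}[Bouchet]\label{conj}
Every flow-admissible signed graph has a nowhere-zero 6-flow.
\end{conjecture}

A signature of the Petersen graph, arising from an embedding in the projective plane, shows that 6 cannot be lowered. Bouchet's own bound was 216. After a series of improvements it reached 11 \cite{DLLLZZ} and then 9 \cite{HLLZ}. DeVos, Nurse and \v S\'amal \cite{DNS} obtained 8 for 3-edge-connected signed graphs, and Echeverr\'ia and Henderschedt \cite{EH} recently obtained 8 in general.

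The conjectured value 6 is known for several classes. The results closest to ours concern signed graphs with no two edge-disjoint negative cycles \cite{LLZ}, signed graphs with no two vertex-disjoint negative cycles \cite{LLSSZ}, and cyclically 5-edge-connected cubic signed graphs \cite{Nur}. We extend all three. Throughout, \emph{disjoint} means vertex-disjoint.

\begin{theorem}\label{main}
A flow-admissible signed graph has a nowhere-zero 6-flow if it has no three disjoint negative cycles, or if it is 3-edge-connected and has no six disjoint negative cycles.
\end{theorem}

A surface with $k$ crosscaps contains at most $k$ disjoint one-sided simple closed curves. So Theorem \ref{main} proves Conjecture \ref{conj} for the signed graphs arising from embeddings in the Klein bottle. For 3-edge-connected graphs it covers all surfaces with at most five crosscaps.

In fact, only negative cycles behind small edge-cuts matter. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$.

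\begin{definition}
A \emph{pocket} of a signed graph $G$ is a set $X\subseteq V(G)$ such that $d(X)\le 4$ and $G[X]$ contains a negative cycle. Its \emph{weight} is $2$ if $d(X)\le 2$, and $1$ otherwise. Let $\mu(G)$ be the largest total weight of a family of disjoint pockets.
\end{definition}

\begin{theorem}\label{loops}
Every flow-admissible signed graph $G$ can be turned into a signed graph with a nowhere-zero 6-flow by adding at most $2\lfloor \mu(G)/6\rfloor$ negative loops. In particular, $G$ has a nowhere-zero 6-flow whenever $\mu(G)\le 5$.
\end{theorem}

A cyclically 5-edge-connected graph has no two disjoint pockets, so Theorem \ref{loops} contains the theorem of Nurse \cite{Nur}. Our last result strengthens the theorem of \cite{DNS} on the whole class considered there.

\begin{theorem}\label{sevens}
Every flow-admissible 3-edge-connected signed graph $G$ has a flow with values in $\pm\{1,2,3,4,5,7\}$ in which at most $|E(G)|/12$ edges have value $\pm7$. If $G$ is cubic, then $12$ may be replaced by $18$.
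\end{theorem}

These results fall short of Conjecture \ref{conj}, even for 3-edge-connected graphs. Section \ref{sec:example} shows why our method stops at $\mu(G)=5$.

We follow Nurse \cite{Nur} in using matchings to turn a $\Z_6$-flow from \cite{DLLLZZ} into an integer flow. Three further devices come from Echeverr\'ia and Henderschedt \cite{EH}: subdividing to obtain a factor problem, multiplying Tutte's inequality by 6, and allowing $\pm7$ as an extra value. The new steps are to charge each failure of Tutte's inequality to disjoint pockets, and to control the number of large values through the factor polytope.

\medskip

Graphs are finite and may have loops and parallel edges. In a \emph{signed graph} each edge is positive or negative, and a cycle is \emph{negative} if it has an odd number of negative edges. Each edge has two \emph{half-edges}, one at each end. An \emph{orientation} gives every half-edge $\eta$ a sign $\tau(\eta)$, which is $+1$ if $\eta$ points away from its vertex and $-1$ otherwise. The two half-edges of a negative edge get equal signs, and those of a positive edge get opposite signs.

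For a function $g$ from $E(G)$ to an abelian group, put
\[
\partial g(v)=\sum_{\eta\text{ at }v}\tau(\eta)\,g(e_\eta),
\]
where $e_\eta$ is the edge containing $\eta$. We call $g$ a \emph{flow} if $\partial g=0$. A \emph{nowhere-zero $k$-flow} is an integer flow with $1\le |g(e)|\le k-1$ for all $e$. Its existence does not depend on the orientation. A signed graph is \emph{flow-admissible} if it has a nowhere-zero $k$-flow for some $k$. For a real function $x$ and a finite set $A$ we write $x(A)=\sum_{t\in A}x(t)$.

\medskip

Section \ref{sec:reduce} translates the problem into one about factors in an unsigned graph. Section \ref{sec:pocket} shows that parity obstructions of small cost come from pockets. We use this in Section \ref{sec:def} to bound the deficiency of the factor problem, and in Section \ref{sec:frac} to build a fractional factor. Section \ref{sec:example} gives the limiting example, and Section \ref{sec:main} assembles the proofs.

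\section{Reducing the main theorems}\label{sec:reduce}

Call a $\Z_6$-flow \emph{even} if the number of negative edges with value $1$, $3$ or $5$ is even. Our starting point is the following theorem of DeVos, Li, Lu, Luo, Zhang and Zhang, stated by means of the isomorphism $\Z_6\cong\Z_2\times\Z_3$.

\begin{theorem}[{\cite[Theorem 1.3]{DLLLZZ}}]\label{z6}
Every flow-admissible signed graph has an even nowhere-zero $\Z_6$-flow.
\end{theorem}

From here to the end of Section \ref{sec:frac}, we fix a connected oriented signed graph $G$ and an even nowhere-zero $\Z_6$-flow $f$ of $G$.

Form an unsigned graph $H$ by replacing each edge $e$ of $G$ with a path $P_e$, which is closed if $e$ is a loop. This path has three edges if $e$ is negative and four if $e$ is positive. Then $H$ is simple and connected, and its odd cycles are exactly the subdivisions of the negative cycles of $G$.

For each $e\in E(G)$, choose a half-edge $\eta$ of $e$, and number the edges of $P_e$ as $e_1,e_2,\dots$ starting from $\eta$. Define $a:E(H)\to\{1,\dots,5\}$ by
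\[
a(e_i)\equiv(-1)^{i-1}\tau(\eta)f(e)\pmod 6 .
\]
If $\eta'$ is the other half-edge of $e$, then by our choice of lengths the last edge of $P_e$ has value congruent to $\tau(\eta')f(e)$. Since $f$ is a flow,
\[
b(v)=\tfrac16\,a(\delta_H(v))
\]
is an integer for every $v\in V(H)$. Clearly $0\le b(v)\le \deg_H(v)$.

\begin{observation}\label{parity}
The integer $b(V(H))$ is even.
\end{observation}

\begin{proof}
We have $3\,b(V(H))=a(E(H))$. The sum $a(E(P_e))$ is odd exactly when $e$ is negative and $f(e)$ is odd. There is an even number of such edges $e$.
\end{proof}

The next lemma returns from $H$ to $G$.

\begin{lemma}\label{back}
Let $g':E(H)\to\Z$ satisfy $g'\equiv a\pmod 6$, and put $s(v)=g'(\delta_H(v))$. Then there is $g:E(G)\to\Z$ with $g\equiv f\pmod 6$ and $|g(e)|=|g'(e_1)|$ for every $e$, such that
\[
\sum_{v\in V(G)}|\partial g(v)|\le\sum_{v\in V(H)}|s(v)| .
\]
\end{lemma}

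\begin{proof}
With $\eta$ and $\eta'$ as above, put $g(e)=\tau(\eta)g'(e_1)$. The half-edge $\eta$ contributes $g'(e_1)$ to $\partial g$. The half-edge $\eta'$ contributes $g'(e_1)$ if $e$ is negative, and $-g'(e_1)$ if $e$ is positive. In either case this differs from the value of $g'$ on the last edge of $P_e$ by an alternating sum of $s$ over the internal vertices of $P_e$. The triangle inequality gives the result.
\end{proof}

\section{Finding a pocket}\label{sec:pocket}

Both factor theorems that we use involve a vertex set together with a choice on the edges leaving it. The following definition covers both.

\begin{definition}
A \emph{pair} $(U,h)$ consists of a set $U\subseteq V(H)$ and a function $h:\delta_H(U)\to\Z$ with $h\equiv a\pmod 6$. Its \emph{cost} is $\|h\|=\sum_e|h(e)|$. The pair is \emph{odd} if
\[
\pi(U,h)=b(U)+\sum_{e\in\delta_H(U)}\frac{a(e)-h(e)}6
\]
is an odd integer.
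\end{definition}

Note that $h$ is nowhere zero, so $\|h\|\ge|\delta_H(U)|$.

\begin{lemma}\label{oddpair}
Let $(U,h)$ be an odd pair.
\begin{enumerate}
\item The pair $(V(H)\setminus U,h)$ is odd.
\item The cost $\|h\|$ is even and positive.
\item If $H[U]$ is bipartite, then $\|h\|\ge 6$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\pi(U,h)+\pi(V(H)\setminus U,h)$ has the parity of $b(V(H))$. So the first part follows from Observation \ref{parity}.

For the second part, the identity $6b(U)=2a(E(H[U]))+a(\delta_H(U))$ shows that $a(\delta_H(U))$ is even. As $h\equiv a\pmod 2$, the cost is even too. If it were zero, then $U$ would be $\emptyset$ or $V(H)$, because $H$ is connected. In both cases $\pi(U,h)$ is even.

For the third part, let $\{A,B\}$ be a bipartition of $H[U]$. For $e\in\delta_H(U)$, put $\epsilon(e)=1$ if its end in $U$ lies in $A$, and $\epsilon(e)=-1$ otherwise. The edges of $H[U]$ cancel in $b(A)-b(B)$, so $6(b(A)-b(B))=\sum_e\epsilon(e)a(e)$. Hence
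\[
\sum_{e\in\delta_H(U)}\epsilon(e)h(e)
=6\Bigl(b(A)-b(B)-\sum_{e\in\delta_H(U)}\epsilon(e)\frac{a(e)-h(e)}6\Bigr).
\]
The expression in parentheses has the parity of $\pi(U,h)$, so it is not zero. Thus $\|h\|\ge6$.
\end{proof}

\begin{lemma}\label{pocket}
If $(U,h)$ is an odd pair with $\|h\|<6$, then $U\cap V(G)$ is a pocket of $G$ of weight at least $(6-\|h\|)/2$.
\end{lemma}

\begin{proof}
Put $X=U\cap V(G)$. By Lemma \ref{oddpair}, we have $\|h\|\in\{2,4\}$ and $H[U]$ contains an odd cycle. This is the subdivision of a negative cycle of $G[X]$. For each $e\in\delta_G(X)$, the path $P_e$ contains an edge of $\delta_H(U)$. Therefore
\[
d_G(X)\le|\delta_H(U)|\le\|h\|.
\]
So $X$ is a pocket, and its weight is 2 if $\|h\|=2$.
\end{proof}

\section{Using the deficiency formula}\label{sec:def}

For $M\subseteq E(H)$, let $\deg_M(v)$ be the number of edges of $M$ at $v$. The \emph{deficiency} of $(H,b)$ is
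\[
\operatorname{def}(H,b)=\min_{M\subseteq E(H)}\ \sum_{v\in V(H)}|\deg_M(v)-b(v)| .
\]
We need Lov\'asz's defect version of Tutte's factor theorem. Here $e(K,T)$ denotes the number of edges between $K$ and $T$.

\begin{theorem}[\cite{Lov}]\label{lovasz}
Let $H$ be a graph, and let $b:V(H)\to\Z$ satisfy $0\le b(v)\le\deg_H(v)$ for all $v$. Then $\operatorname{def}(H,b)$ is the maximum, over disjoint sets $S,T\subseteq V(H)$, of
\[
q(S,T)-\Bigl(b(S)-b(T)+\sum_{v\in T}\deg_{H-S}(v)\Bigr),
\]
where $q(S,T)$ is the number of components $K$ of $H-(S\cup T)$ for which $b(K)+e(K,T)$ is odd.
\end{theorem}

\begin{lemma}\label{deficiency}
We have $\operatorname{def}(H,b)\le 2\lfloor\mu(G)/6\rfloor$.
\end{lemma}

\begin{proof}
Choose $S$ and $T$ attaining the maximum in Theorem \ref{lovasz}. For the vertex set $K$ of each component of $H-(S\cup T)$, define $h_K$ on $\delta_H(K)$ by
\[
h_K(e)=\begin{cases}a(e)&\text{if $e$ has an end in $S$,}\\ a(e)-6&\text{if $e$ has an end in $T$.}\end{cases}
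\]
Then $\pi(K,h_K)=b(K)+e(K,T)$. So $q(S,T)$ counts the components for which $(K,h_K)$ is odd.

Now expand
\[
L=6\Bigl(b(S)-b(T)+\sum_{v\in T}\deg_{H-S}(v)\Bigr)
\]
as a sum over the edges of $H$. The contributions are as follows.
\begin{itemize}
\item An edge inside $S$ contributes $2a(e)\ge0$.
\item An edge inside $T$ contributes $12-2a(e)\ge0$.
\item An edge between $S$ and $T$ contributes $a(e)-a(e)=0$.
\item An edge between a component $K$ and $S\cup T$ contributes $|h_K(e)|$.
\end{itemize}
The remaining edges contribute nothing. Thus $L\ge\sum_K\|h_K\|$, and
\[
6\operatorname{def}(H,b)=6q(S,T)-L\le\sum_{K:\ (K,h_K)\text{ odd}}\bigl(6-\|h_K\|\bigr).
\]
By Lemma \ref{pocket}, each positive term on the right is at most twice the weight of the pocket $K\cap V(G)$. These pockets are disjoint, so $\operatorname{def}(H,b)\le\mu(G)/3$.

Finally, every $M\subseteq E(H)$ has an even degree sum. Hence $\operatorname{def}(H,b)$ has the parity of $b(V(H))$, which is even by Observation \ref{parity}. The bound follows.
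\end{proof}

\section{Forming a fractional factor}\label{sec:frac}

A \emph{$c$-factor} of a graph is an edge set in which each vertex $v$ has degree $c(v)$. The next theorem is the description of the factor polytope that comes from Edmonds' matching theory; see \cite[Chapter 33]{Sch}.

\begin{theorem}\label{polytope}
Let $J$ be a loopless graph, possibly with parallel edges, and let $c:V(J)\to\Z_{\ge0}$. A vector $x\in[0,1]^{E(J)}$ is a convex combination of incidence vectors of $c$-factors if and only if $x(\delta(v))=c(v)$ for every vertex $v$, and
\begin{equation}\label{blossom}
\sum_{t\in F}(1-x(t))+\sum_{t\in\delta(U)\setminus F}x(t)\ge1
\end{equation}
whenever $U\subseteq V(J)$, $F\subseteq\delta(U)$ and $c(U)+|F|$ is odd.
\end{theorem}

\begin{lemma}\label{random}
Suppose $G$ is 3-edge-connected. Then there is a probability distribution on integer flows $g\equiv f\pmod 6$ of $G$ with these properties.
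\begin{enumerate}
\item If $f(e)\ne\pm1$, then $|g(e)|\le5$.
\item If $f(e)=\pm1$, then $|g(e)|\le7$, and $|g(e)|=7$ with probability at most $1/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $J$ from $H$ by doubling every edge $e$ with $a(e)\in\{1,5\}$. Put $u(e)=7$ if $a(e)=1$, and $u(e)=a(e)$ otherwise. Let $c(v)=\frac16u(\delta_H(v))$, which is an integer. Define $x$ on the copies of each $e\in E(H)$ by the following table.
\[
\begin{array}{c|c|c}
a(e)&x\text{ on the copies of }e&\text{values of }u(e)-6j\\ \hline
1& 11/12,\ \ 1/4&7,\ 1,\ -5\\
2,3,4& a(e)/6&a(e),\ a(e)-6\\
5& 3/4,\ \ 1/12&5,\ -1,\ -7
\end{array}
\]
In the last column, $j$ runs from $0$ to the number of copies. The values of $x$ on the copies of $e$ add up to $u(e)/6$, so $x(\delta_J(v))=c(v)$ for every $v$.

We verify \eqref{blossom}. Let $U$ and $F$ be given with $c(U)+|F|$ odd. For $e\in\delta_H(U)$, let $j(e)$ be the number of copies of $e$ in $F$, and put $h(e)=u(e)-6j(e)$. Let $m$ be the number of edges $e\in\delta_H(U)$ with $a(e)=1$. Then $c(U)\equiv b(U)+m\pmod 2$ and $\pi(U,h)=b(U)+|F|-m$. Hence $(U,h)$ is an odd pair.

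Let $\gamma(e)$ be the total contribution of the copies of $e$ to the left side of \eqref{blossom}. By the triangle inequality,
\[
\gamma(e)\ge|u(e)/6-j(e)|=|h(e)|/6 .
\]
We claim that $\gamma(e)\ge1/3$ as well. This is clear if $|h(e)|\ge2$. If $|h(e)|=1$, then $e$ is doubled and exactly one of its copies is in $F$. The contribution is smallest when that copy has the larger value of $x$. It is then $\frac1{12}+\frac14=\frac13$, in both the first and the last row of the table.

So \eqref{blossom} holds if $|\delta_H(U)|\ge3$. Suppose instead that $|\delta_H(U)|\le2$. Then $d_G(U\cap V(G))\le2$. Since $G$ is 3-edge-connected, one of $U$ and $V(H)\setminus U$ contains no vertex of $G$, and so induces a forest in $H$. The first and third parts of Lemma \ref{oddpair} give $\|h\|\ge6$. Therefore $\sum_e\gamma(e)\ge1$, and \eqref{blossom} holds in this case too.

By Theorem \ref{polytope}, there is a random $c$-factor $M$ of $J$ that contains each edge $t$ with probability $x(t)$. For $e\in E(H)$, let $g'(e)$ be $u(e)$ minus six times the number of copies of $e$ in $M$. Then $g'\equiv a\pmod 6$, and $g'(\delta_H(v))=0$ at every vertex.

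The value $7$ occurs only if $a(e)=1$ and $M$ omits the copy with $x=11/12$. The value $-7$ occurs only if $a(e)=5$ and $M$ contains the copy with $x=1/12$. Each of these events has probability $1/12$, and all other values of $g'$ have absolute value at most 5. Lemma \ref{back} now turns $g'$ into the required flow of $G$.
\end{proof}

\section{Constructing a flow that cannot be lifted}\label{sec:example}

When $\mu(G)\le5$, Lemmas \ref{back} and \ref{deficiency} lift \emph{every} even nowhere-zero $\Z_6$-flow of a connected signed graph $G$ to a 6-flow with the same residues. This fails when $\mu(G)=6$. A proof of Conjecture \ref{conj} along these lines must therefore choose the modular flow with care.

\begin{proposition}
There is a 3-edge-connected cubic signed graph $G$ with $\mu(G)=6$, and an even nowhere-zero $\Z_6$-flow $f$ of $G$, such that no 6-flow of $G$ is congruent to $f$ modulo $6$.
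\end{proposition}

\begin{proof}
Take four copies of the star $K_{1,3}$ and six 4-cycles. Add 24 \emph{links} joining each star to each 4-cycle once, so that every leaf meets two links and every cycle vertex meets one. On each 4-cycle $v_1v_2v_3v_4$ make the edge $v_4v_1$ negative. All other edges are positive.

Direct the edges of each star away from its centre, with value 2. Direct the links toward the cycles, with value 1. On each cycle, direct the path $v_1v_2v_3v_4$ forward with values $2,3,4$, and direct the negative edge toward both of its ends with value 1. This defines a nowhere-zero $\Z_6$-flow $f$. It is even because there are six negative edges, each of value 1.

Suppose $g\equiv f\pmod 6$ is a 6-flow, and consider one 4-cycle. Its negative edge has value $1$ or $-5$, so its four links carry a total of $-2$ or $10$. Each link carries $1$ or $-5$, so the total is $-2$. The 24 links thus carry $-12$ altogether. But summing $\partial g$ over the stars shows that they carry $0$, a contradiction.

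It remains to check the connectivity and the value of $\mu(G)$. Suppose a partition $\{A,B\}$ of $V(G)$ gives a cut with at most two edges. At least two stars contain no cut edge. Any two stars are joined by six edge-disjoint paths, so we may assume that all stars without a cut edge lie in $A$.

If $B$ meets a 4-cycle, then two cut edges are found on that cycle or among its links to these two stars. Then no star contains a cut edge, so all four stars lie in $A$. Every link at a cycle vertex in $B$ is now a cut edge. Counting these links together with the cut edges on the cycle gives at least three, a contradiction. So $B$ lies within the stars. It then induces a forest, and $d(B)\ge3$ because $G$ is cubic. Hence $G$ is 3-edge-connected.

It follows that every pocket other than $V(G)$ has weight 1. The six 4-cycles are disjoint pockets, and every pocket contains one of the six negative edges. Thus $\mu(G)=6$.
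\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{loops}]
The sum of $\mu$ over the components of $G$ is at most $\mu(G)$, so we may assume that $G$ is connected. Take $f$ from Theorem \ref{z6}, and define $H$, $a$ and $b$ as in Section \ref{sec:reduce}. By Lemma \ref{deficiency}, there is $M\subseteq E(H)$ with
\[
\sum_{v\in V(H)}|\deg_M(v)-b(v)|\le2\lfloor\mu(G)/6\rfloor .
\]
Put $g'(e)=a(e)-6$ for $e\in M$, and $g'(e)=a(e)$ otherwise. Then $1\le|g'(e)|\le5$ for all $e$, and $g'(\delta_H(v))=6(b(v)-\deg_M(v))$ for all $v$. Lemma \ref{back} gives $g:E(G)\to\pm\{1,\dots,5\}$ with $g\equiv f\pmod 6$ and
\[
\sum_{v\in V(G)}|\partial g(v)|\le12\lfloor\mu(G)/6\rfloor .
\]
Each $\partial g(v)$ is a multiple of 6, since $f$ is a $\Z_6$-flow. At each vertex $v$, add $|\partial g(v)|/6$ negative loops of value 3. Direct them toward $v$ if $\partial g(v)>0$, and away from $v$ if $\partial g(v)<0$. The result is a nowhere-zero 6-flow, and at most $2\lfloor\mu(G)/6\rfloor$ loops have been added.
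\end{proof}

\begin{proof}[Proof of Theorem \ref{sevens}]
Take $f$ from Theorem \ref{z6}, and let $n_1$ be the number of edges with $f(e)=\pm1$. In the distribution of Lemma \ref{random}, the expected number of edges with value $\pm7$ is at most $n_1/12$. So some flow in the distribution has at most that many. It is congruent to $f$ modulo 6, and therefore avoids $0$ and $\pm6$.

We always have $n_1\le|E(G)|$. The edges on which $f$ is odd form a subgraph with all degrees even. If $G$ is cubic, these degrees are at most 2, so $n_1\le|V(G)|=\frac23|E(G)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Disjoint pockets contain disjoint negative cycles. If $G$ has no three disjoint negative cycles, then a family of disjoint pockets has at most two members, and $\mu(G)\le4$.

Now let $G$ be 3-edge-connected with no six disjoint negative cycles. A family of disjoint pockets either consists of $V(G)$ alone, or has at most five members, each of weight 1. So $\mu(G)\le5$.

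In both cases Theorem \ref{loops} gives a nowhere-zero 6-flow of $G$.
\end{proof}

\end{document}
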